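\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weyl Numbers of Tensor Product Besov Embeddings:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nguyen and Sickel on the Weyl numbers of the embeddings
$S^t_{p,p}B((0,1)^d)\to L_q((0,1)^d)$, $0<p\le\infty$, $1<q<\infty$.
Each estimate from above follows from a single quadratic inequality for the wavelet coefficients.
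The argument also gives the exact order in the limiting case $t=1/p-1/2$, $p,q<2$.
\end{abstract}


\section{Introduction}

Let $U:X\to Y$ be a bounded linear operator between quasi-Banach spaces, and let $a_n(U)$ be its distance
from the operators of rank less than $n$. The Weyl numbers of $U$ are
\[
x_n(U):=\sup\{a_n(UA):\ \|A:\ell_2\to X\|\le 1\},\qquad n\in\N .
\]
They go back to Pietsch \cite{Pi80}, who showed that they control eigenvalues.
For embeddings of isotropic Besov spaces their decay is known from the work of Pietsch, Lubitz \cite{Lu}
and Caetano \cite{Ca}; see also K\"onig \cite{Ko}. Nguyen and Sickel \cite{NS} found their order for
\[
id:\ S^t_{p,p}B((0,1)^d)\to L_q((0,1)^d),
\]
where the source is a tensor product Besov space, that is, a Besov space of dominating mixed smoothness with equal indices.

The proof in \cite{NS} splits the identity into dyadic levels and distributes the rank $n$ among them,
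in a way that has to be found separately for each range of the parameters. It then inserts known estimates of
$x_n(id:\ell_p^m\to\ell_q^m)$. Nguyen applied the same scheme to Sobolev spaces \cite{Ng2} and used the theorem
to study Bernstein numbers \cite{Ng1}. We know of no other proof.

Here we show that the rank need not be distributed. One subspace of small codimension, supplied by the spectral theorem,
serves all levels simultaneously, and what remains is H\"older's inequality and geometric series.
No estimate of an $s$-number is quoted. From the theory of function spaces we take three standard facts,
stated as (F1)--(F3) below.

Sections \ref{prep} and \ref{result} fix the parameters and state the theorem. Section \ref{basic} contains the general
estimate on which the proof rests, and Section \ref{spaces} the facts about wavelets.
In Section \ref{seq} we determine the Weyl numbers of the wavelet synthesis operator, and in Section \ref{proof}
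we transfer the result to $id$. The Appendix proves a classical lemma on matrices of signs.

\subsection*{Notation}

Scalars are complex, $\Omega:=(0,1)^d$ and $a_+:=\max(a,0)$. We write $\|\cdot\|_r$ for the quasi-norm of $\ell_r$.
Products and powers of sequences are taken coordinatewise.
The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d,p,q,t$ and on auxiliary objects fixed in terms of them.
Our $p,q$ are the $p_1,p_2$ of \cite{NS}.


\section{Some preparations}\label{prep}

Throughout we assume
\begin{equation}\label{standing}
0<p\le\infty,\qquad 1<q<\infty,\qquad t>\Big(\frac1p-\frac1q\Big)_+ .
\end{equation}
The last condition characterizes the compactness of $id$, see \cite[Thm.~3.17]{Vy}. Put
\[
\bar q:=\max(q,2),\qquad s:=t-\frac1p+\frac1{\bar q},\qquad
t_0:=\frac{1/\bar q-1/p}{p/2-1}\quad\text{for } p>2,
\]
with $t_0=0$ for $p=\infty$. By \eqref{standing}, $s\le0$ is possible only if $p,q<2$.
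Moreover, $t_0=1/p$ if $q\le2<p$, and $t_0\le0$ if $2<p\le q$.

For $p\ne2$ and $r$ between $2$ and $p$ we use H\"older's inequality in the form
\begin{equation}\label{holder}
\|\xi\|_r\le\|\xi\|_2^{\theta(r)}\,\|\xi\|_p^{1-\theta(r)},\qquad \theta(r):=\frac{1/r-1/p}{1/2-1/p}.
\end{equation}
The threshold $t_0$ enters the proof through the identity
\begin{equation}\label{threshold}
2s-\theta(\bar q)=2(t-t_0),\qquad p>2 .
\end{equation}


\section{The main result}\label{result}

\begin{theorem}\label{main}
Assume \eqref{standing}. For all $n\ge2$,
\[
x_n\big(id:S^t_{p,p}B(\Omega)\to L_q(\Omega)\big)\asymp
\left\{\begin{array}{lll}
n^{\frac12-\frac1p-s}\,(\log n)^{(d-1)s} & \text{if } p\le2,\ s>0, & {\rm(i)}\\[3pt]
n^{-t} & \text{if } p\le2,\ s\le0, & {\rm(ii)}\\[3pt]
n^{-s}\,(\log n)^{(d-1)s} & \text{if } p>2,\ t>t_0, & {\rm(iii)}\\[3pt]
n^{-\frac{tp}2}\,(\log n)^{(d-1)(t+\frac12-\frac1p)} & \text{if } p>2,\ t<t_0. & {\rm(iv)}
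\end{array}\right.
\]
\end{theorem}

This contains all eight cases of \cite[Thm.~3.1]{NS}. There the order is written as $n^{-\alpha}(\log n)^{(d-1)\beta}$,
and the cases correspond as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l|l}
\text{region}&\text{conditions}&\alpha&\beta&\text{part}\\ \hline
I^*& p,q\le2,\ t>\frac1p-\frac12& t& t+\frac12-\frac1p&\text{(i)}\\
I_*& p,q\le2,\ t<\frac1p-\frac12& t& 0&\text{(ii)}\\
II& p\le2\le q& t+\frac1q-\frac12& t+\frac1q-\frac1p&\text{(i)}\\
III& 2\le p\le q& t+\frac1q-\frac1p& t+\frac1q-\frac1p&\text{(iii); (i) if } p=2\\
IV^*& 2\le q<p,\ t>t_0& t+\frac1q-\frac1p& t+\frac1q-\frac1p&\text{(iii)}\\
IV_*& 2\le q<p,\ t<t_0& \frac{tp}2& t+\frac12-\frac1p&\text{(iv)}\\
V^*& q\le2<p,\ t>\frac1p& t+\frac12-\frac1p& t+\frac12-\frac1p&\text{(iii)}\\
V_*& q\le2<p,\ t<\frac1p& \frac{tp}2& t+\frac12-\frac1p&\text{(iv)}
\end{array}
\]

\begin{remark}
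Part (ii) includes the limiting case $t=1/p-1/2$, where the bounds in \cite{NS} differ by a power of $\log\log n$.
The other limiting case, $t=t_0$, is excluded from the theorem of \cite{NS} and is not treated here.
\end{remark}

\begin{remark}
We keep three ideas from \cite{NS}: discretization by wavelets and a tensorized extension operator,
the choice of the wavelets on which lower bounds are tested, and the use of a Sobolev embedding with an exponent
slightly below $q$ to avoid a logarithmic loss.
\end{remark}


\section{Weyl numbers of operators on $\ell_p$}\label{basic}

It is immediate from the definition that $x_n$ is non-increasing in $n$ and that
$x_n(UV)\le x_n(U)\,\|V\|$. Furthermore,
\begin{equation}\label{minmax}
x_n(U)=\sup_{\|A:\ell_2\to X\|\le1}\ \ \inf_{\operatorname{codim}F<n}\ \ \sup_{u\in F,\ \|u\|_2\le1}\|UAu\|,
\end{equation}
where $F$ runs through closed subspaces of $\ell_2$. Indeed, the kernel of an operator of rank less than $n$ is such a subspace.
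Conversely, given $F$, one approximates $UA$ by $UAP$, with $P$ the orthogonal projection onto $F^\perp$.
For estimates from below we may also use operators $A$ defined on $\ell_2^N$.

We need a classical observation, cf.\ \cite[Section~11.11]{PiOI}.

\begin{lemma}\label{flat}
Every $k$-dimensional subspace of $c_0$, $k\in\N$, contains a vector $\xi$ such that $\|\xi\|_\infty=1$ and $|\xi_i|=1$
for at least $k$ indices $i$.
\end{lemma}

\begin{proof}
Let $\xi$ be an extreme point of the unit ball of the subspace. Suppose that fewer than $k$ coordinates have modulus $1$.
Then some $\eta\neq0$ in the subspace vanishes on all of them. The other $|\xi_i|$ are bounded away from $1$, since $\xi\in c_0$.
Hence $\|\xi\pm\varepsilon\eta\|_\infty\le1$ for small $\varepsilon>0$, a contradiction.
\end{proof}

All our estimates from above come from the next proposition.

\begin{proposition}\label{key}
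Let $\ci$ be countable, let $U:\ell_p(\ci)\to Y$ be bounded, let $\Gamma\subset\ci$ be finite and $n\in\N$.
Fix one of the following two conditions on a sequence $\xi$:
\begin{align}
\|\xi\|_2&\le n^{\frac12-\frac1p},&&\text{where } 0<p\le2;\label{A}\\
\|w\xi\|_2&\le n^{-\frac12}\,\|w\|_2,&&\text{where } w\in\ell_2(\ci)\text{ is given}.\label{B}
\end{align}
Then
\[
x_{n+|\Gamma|}(U)\le\sup\big\{\|U\xi\|:\ \|\xi\|_p\le1,\ \ \xi=0\text{ on }\Gamma,\ \ \xi\text{ satisfies this condition}\big\}.
\]
\end{proposition}

\begin{proof}
Let $\|A:\ell_2\to\ell_p\|\le1$. The equations $(Au)_i=0$, $i\in\Gamma$, cost codimension at most $|\Gamma|$.
By \eqref{minmax} it therefore suffices to find $F$ of codimension less than $n$ such that $\xi=Au$ satisfies the condition
for all $u$ in the unit ball of $F$.

{\em Step 1.} Condition \eqref{A}. Put $\sigma:=n^{1/2-1/p}$ and regard $A$ as an operator into $\ell_2$.
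Let $G$ be the spectral subspace of $A^*A$ belonging to $(\sigma^2,\infty)$. Then $\|Au\|_2\le\sigma\|u\|_2$ on $F:=G^\perp$, whereas
\[
\|Au\|_2>\sigma\|u\|_2\ge\sigma\|Au\|_p\qquad\text{for } 0\ne u\in G .
\]
If $\dim G\ge n$, Lemma \ref{flat} gives $\xi\in A(G)$ with $\|\xi\|_\infty=1$ and $\|\xi\|_p\ge n^{1/p}$.
For this vector $\|\xi\|_2\le\|\xi\|_p^{p/2}\le\sigma\|\xi\|_p$, which is impossible. So $\dim G<n$.

{\em Step 2.} Condition \eqref{B}. Each row of $A$ has Euclidean norm at most $1$. Thus $u\mapsto w\cdot Au$ has
Hilbert--Schmidt norm at most $\|w\|_2$, and its $n$-th singular value is at most $n^{-1/2}\|w\|_2$.
Take for $F$ the orthogonal complement of its first $n-1$ right singular vectors.
\end{proof}

\begin{remark}
Both steps are known in other forms. Step 1 is the estimate $x_n(id:\ell_p\to\ell_2)\le n^{1/2-1/p}$, cf.\ \cite{Lu,Ca}.
Step 2 is Pietsch's inequality $n^{1/2}x_n\le\pi_2$ for a diagonal operator \cite{Pi80}.
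Applying H\"older's inequality on a subspace also underlies the interpolation properties of Gelfand and Weyl numbers \cite{Tr70,NS}.
The simplification comes from applying these facts once, to the entire coefficient sequence.
\end{remark}


\section{Tensor product Besov spaces and wavelets}\label{spaces}

Let $\psi_0,\psi_1$ be a real, compactly supported orthonormal scaling function and wavelet of sufficiently high regularity.
For $m\in\zz$ put $\psi_{0,m}:=\psi_0(\cdot-m)$ and $\psi_{j,m}:=2^{-1/2}\psi_1(2^{j-1}\cdot-m)$, $j\in\N$.
For $i=(\bar\nu,\bar m)\in\N_0^d\times\zz^d$ let
\[
\Psi_i:=\psi_{\nu_1,m_1}\otimes\dots\otimes\psi_{\nu_d,m_d},\qquad |i|:=\nu_1+\dots+\nu_d,\qquad v_i:=2^{-|i|}.
\]
We call $\bar\nu$ the \emph{shape} and $|i|$ the \emph{level} of $i$. The support of $\Psi_i$ has measure $\asymp v_i$, and
$\|\Psi_i\|_{L_r}\asymp v_i^{1/r}$. The supports of the wavelets of one shape have uniformly bounded overlap.

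The space $S^t_{p,p}B(\Omega)$ consists of the restrictions of elements of $S^t_{p,p}B(\re^d)$ and carries the quotient quasi-norm.
For $d=1$ it is $B^t_{p,p}(0,1)$. We use the following facts.

\begin{itemize}
\item[(F1)] (\cite[Thm.~2.12]{Vy}) The map $\xi\mapsto\sum_i v_i^{t-1/p}\xi_i\Psi_i$, with convergence in $\mathcal S'$,
is an isomorphism of $\ell_p(\N_0^d\times\zz^d)$ onto $S^t_{p,p}B(\re^d)$. Its inverse is
$g\mapsto(v_i^{1/p-t-1}\langle g,\Psi_i\rangle)_i$.

\item[(F2)] (Littlewood--Paley theorem, see \cite{DKT,Vy}) For $1<q<\infty$ the $\Psi_i$ form an unconditional basis of $L_q(\re^d)$, and
\[
\Big\|\sum_i\lambda_i\Psi_i\Big\|_{L_q(\re^d)}\asymp\Big\|\Big(\sum_i|\lambda_i\Psi_i|^2\Big)^{1/2}\Big\|_{L_q(\re^d)} .
\]

\item[(F3)] (\cite[3.3.4]{Tr83}, \cite{Ry}) There is a linear extension operator $E$ from $(0,1)$ to $\re$ which is bounded
both as a map $L_q(0,1)\to L_q(\re)$ and as a map $B^t_{p,p}(0,1)\to B^t_{p,p}(\re)$.
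\end{itemize}

Let $\ci$ be the set of all $i$ such that $\supp\Psi_i$ meets $\Omega$, and put
\[
M_\mu:=(\mu+1)^{d-1},\qquad D_\mu:=2^\mu M_\mu .
\]
Level $\mu$ has $\asymp M_\mu$ shapes, each with $\asymp2^\mu$ indices in $\ci$. We define the synthesis operator
\[
T:\ell_p(\ci)\to L_q(\Omega),\qquad T\xi:=\sum_{i\in\ci}v_i^{t-1/p}\,\xi_i\,\Psi_i|_\Omega .
\]
Write $\xi^\mu$ for the part of $\xi$ on level $\mu$. Bounded overlap and H\"older's inequality, applied to each shape, give
$\|T\xi^\mu\|_{L_q}\lesssim M_\mu2^{-\mu(t-(1/p-1/q)_+)}\|\xi\|_p$. Hence $T$ is bounded and
$T\xi=\sum_\mu T\xi^\mu$ converges in $L_q(\Omega)$. In particular, upper bounds for finite wavelet sums carry over to $T\xi$.

\begin{lemma}\label{norms}
Let $1<q<\infty$ and let $f=\sum_i\lambda_i\Psi_i$ be a finite sum.
\begin{itemize}
\item[\rm(a)] If $r=q\le2$ or $1\le r<q$, then $\|f\|_{L_q}\lesssim\|v^{1/q}\lambda\|_r$.
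\item[\rm(b)] If $q\ge2$ and all terms have level $\mu$, then $\|f\|_{L_q}\lesssim M_\mu^{1/2-1/q}\,2^{-\mu/q}\,\|\lambda\|_q$.
\item[\rm(c)] If all terms have level $\mu$, belong to $M$ shapes and are supported in $\Omega$, then
\[
\|f\|_{L_q(\Omega)}\gtrsim\max\big(2^{-\mu/q}\,\|\lambda\|_\infty,\ M^{-1/2}\,2^{-\mu}\,\|\lambda\|_1\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1.} Let $h:=(\sum_i|\lambda_i\Psi_i|^2)^{1/2}$. For $q\le2$ we have $h^q\le\sum_i|\lambda_i\Psi_i|^q$.
In (b) only $\lesssim M_\mu$ terms are non-zero at any point, so $h^q\lesssim M_\mu^{q/2-1}\sum_i|\lambda_i\Psi_i|^q$.
In (c) we have $h\ge|\lambda_i\Psi_i|$ for each $i$, as well as $h\gtrsim M^{-1/2}\sum_i|\lambda_i\Psi_i|$ and
$\|h\|_{L_q(\Omega)}\ge\|h\|_{L_1(\Omega)}$. Integration and (F2) prove everything except (a) for $r<q$.

{\em Step 2.} The remaining assertion is a known Sobolev embedding, cf.\ \cite[Thm.~2.4.1]{ST}.
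We prove it by Hedberg's pointwise method \cite{He}. With $\phi_i:=v_i^{-1/q}\Psi_i$ it reads
$\|\sum_i\eta_i\phi_i\|_{L_q}\lesssim\|\eta\|_r$. Let $d=1$ and $\|\eta\|_r=1$. The function
$g:=\sup_i v_i^{-1/r}|\eta_i|\,\chi_{\supp\Psi_i}$ satisfies $\int g^r\lesssim1$. Splitting the following sum at $2^j=g(x)^r$, we find
\[
\Big|\sum_i\eta_i\phi_i(x)\Big|\lesssim\sum_{j\in\zz}2^{j/q}\min\big(1,2^{-j/r}g(x)\big)\lesssim g(x)^{r/q}.
\]
This settles $d=1$. For $d>1$ apply the univariate estimate in the first variable, then Minkowski's inequality in $L_{q/r}$, and then induction:
\[
\Big\|\sum_{i,k}\eta_{ik}\,\phi_i\otimes\phi_k\Big\|_{L_q}^r
\lesssim\Big\|\sum_i\Big|\sum_k\eta_{ik}\phi_k\Big|^r\Big\|_{L_{q/r}}
\le\sum_i\Big\|\sum_k\eta_{ik}\phi_k\Big\|_{L_q}^r\lesssim\|\eta\|_r^r .\qedhere
\]
\end{proof}


\section{Weyl numbers of the synthesis operator}\label{seq}

We now show that $x_n(T)$ has the orders (i)--(iv) of Theorem \ref{main}. Let $n\ge2$.

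\subsection{Preparations}

Levels are converted into powers of $n$ by the following rule, valid for $R\ge2$:
\begin{equation}\label{convert}
D_\mu\asymp R\quad\Longrightarrow\quad M_\mu\asymp(\log R)^{d-1},\quad 2^{\mu}\asymp R\,(\log R)^{-(d-1)} .
\end{equation}
Fix $J$ with $D_J\asymp n$ and put $\Gamma_J:=\{i\in\ci:|i|\le J\}$, so that $|\Gamma_J|\lesssim n$.
The four orders change only by a bounded factor when $n$ is multiplied by a constant.
By monotonicity it is thus enough to prove the upper bounds for $x_{n+|\Gamma_J|}(T)$.

In the upper bounds of (i), (iii) and (iv) we may and shall assume $q\ge2$. Indeed, replacing $q$ by $\bar q$ can only increase the
target norm, leaves $s$ and $t_0$ unchanged, and preserves \eqref{standing} because $s>0$.
Lemma \ref{norms}(a) then gives
\begin{equation}\label{sob}
\|T\xi\|_{L_q}\lesssim\|v^s\xi\|_r\qquad\text{if } r=2\ \text{ or }\ 2<r<q .
\end{equation}

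For the lower bounds fix $c_0\in\N$ such that each shape of level $\mu$ with $\min_\ell\nu_\ell\ge c_0$ has $\asymp2^\mu$
wavelets supported in $\Omega$. For $\mu\ge dc_0$ there are $\asymp M_\mu$ such shapes.
The indices of these wavelets form the \emph{full block} of level $\mu$. Those of one such shape form a \emph{thin block}.
A block with $M$ shapes has cardinality $D\asymp M2^\mu$.
Given $R\ge2$, there is a block of either kind with $R\le D\lesssim R$: take the first level at which $D\ge R$.

\begin{lemma}\label{lower}
If a block $\Lambda$ of level $\mu$ has cardinality $D$ with $2n\le D\lesssim n$, then
\[
x_n(T)\gtrsim n^{-(\frac1p-\frac12)_+}\,2^{-\mu s}.
\]
\end{lemma}

\begin{proof}
The map $Au:=D^{-(1/p-1/2)_+}u$ is a contraction from $\ell_2(\Lambda)$ to $\ell_p(\ci)$.
Let $F\subset\ell_2(\Lambda)$ have codimension less than $n$, so that $\dim F\ge D/2$.
The orthogonal projection $P$ onto $F$ satisfies $\sum_i\|Pe_i\|_2^2=\dim F$. Hence, for some $i$, the unit vector
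$u:=Pe_i/\|Pe_i\|_2\in F$ has $u_i=\|Pe_i\|_2\ge2^{-1/2}$.
Normalizing the vector of Lemma \ref{flat}, we get a second unit vector $u'\in F$, with $\|u'\|_1\ge D^{1/2}/2$.
Since $M^{-1/2}2^{-\mu}D^{1/2}\asymp2^{-\mu/2}$, Lemma \ref{norms}(c) yields
\[
\max\big(\|TAu\|_{L_q},\|TAu'\|_{L_q}\big)\gtrsim n^{-(\frac1p-\frac12)_+}\,2^{-\mu(t-\frac1p)}\max\big(2^{-\mu/q},2^{-\mu/2}\big).
\]
Now apply \eqref{minmax}.
\end{proof}

\subsection{The case $0<p\le2$}

\begin{theorem}\label{small-p}
Let $p\le2$. Then $x_n(T)$ has the order {\rm(i)} if $s>0$, and the order {\rm(ii)} if $s\le0$.
\end{theorem}

\begin{proof}
{\em Step 1.} Estimates from below. For (i) use Lemma \ref{lower} with a full block, together with \eqref{convert}.
For (ii) use a thin block. Then $2^\mu\asymp n$, and $\frac12-\frac1p-s=-t$ because $\bar q=2$.

{\em Step 2.} Estimate from above in (i). Apply Proposition \ref{key} with \eqref{A} and $\Gamma=\Gamma_J$.
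By \eqref{sob}, each $\xi$ admitted there satisfies
\[
\|T\xi\|_{L_q}\lesssim\|v^s\xi\|_2\le2^{-Js}\,n^{\frac12-\frac1p}.
\]
In view of \eqref{convert} this is (i).

{\em Step 3.} Estimate from above in (ii). Apply Proposition \ref{key} with \eqref{A} and $\Gamma=\emptyset$.
Put $r:=\max(p,q)\in(1,2)$, so that $t-\frac1p+\frac1r>0$. By \eqref{holder}, each admitted $\xi$ satisfies $\|\xi\|_r\le n^{1/r-1/p}$.
Let $\xi'$ be the part of $\xi$ on $\{i:v_i\ge1/n\}$, and $\xi'':=\xi-\xi'$. Using Lemma \ref{norms}(a) in $L_2$ and in $L_r$,
and then $s\le0$, we obtain
\begin{align*}
\|T\xi\|_{L_q}\le\|T\xi'\|_{L_2}+\|T\xi''\|_{L_r}
&\lesssim\|v^s\xi'\|_2+\|v^{t-\frac1p+\frac1r}\xi''\|_r\\
&\le n^{-s}\,n^{\frac12-\frac1p}+n^{-(t-\frac1p+\frac1r)}\,n^{\frac1r-\frac1p}=2n^{-t}.\qedhere
\end{align*}
\end{proof}

\subsection{The case $2<p\le\infty$}

\begin{theorem}\label{large-t}
Let $p>2$ and $t>t_0$. Then $x_n(T)$ has the order {\rm(iii)}.
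\end{theorem}

\begin{proof}
{\em Step 1.} Estimate from below. Use Lemma \ref{lower} with a full block, together with \eqref{convert}.

{\em Step 2.} Estimate from above. Recall that $q\ge2$. We have $\theta(q)<2s$ by \eqref{threshold}, and $\theta(p)=0<2s$.
If $q=2$, let $r:=2$. Otherwise take $r\in(2,\min(p,q))$ close to the right endpoint.
In both cases \eqref{sob} holds and $\theta:=\theta(r)$ satisfies $0<\theta<2s$.

Put $a:=s/\theta>1/2$. Let $w:=v^a$ outside $\Gamma_J$ and $w:=0$ on $\Gamma_J$. Then
\[
\|w\|_2^2\lesssim\sum_{\mu>J}2^{-2a\mu}D_\mu\lesssim2^{-2aJ}D_J\asymp2^{-2aJ}\,n .
\]
Apply Proposition \ref{key} with \eqref{B} and $\Gamma=\Gamma_J$. Each admitted $\xi$ satisfies
$v^s|\xi|=|w\xi|^\theta|\xi|^{1-\theta}$, so \eqref{sob} and H\"older's inequality give
\[
\|T\xi\|_{L_q}\lesssim\|v^s\xi\|_r\le\|w\xi\|_2^{\theta}\,\|\xi\|_p^{1-\theta}\lesssim2^{-aJ\theta}=2^{-Js}.
\]
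By \eqref{convert} this is (iii).
\end{proof}

\begin{theorem}\label{small-t}
Let $p>2$ and $t<t_0$. Then $x_n(T)$ has the order {\rm(iv)}.
\end{theorem}

\begin{proof}
Since $t_0>0$, we have $\bar q<p<\infty$. Let $C$ be the constant of Lemma \ref{signs} in the Appendix, and $N:=\lceil2C^2n\rceil$.
Choose a full block whose cardinality $D$ satisfies $N^{p/2}\le D\lesssim n^{p/2}$, and let $K$ be its level. Put
\[
\kappa_\mu:=2^{-\mu t}M_\mu^{\frac12-\frac1p}.
\]
As $D_K\asymp n^{p/2}$, \eqref{convert} shows that the claim is $x_n(T)\asymp\kappa_K$.

{\em Step 1.} Estimate from below. Let $H$ be the $D\times N$ matrix of Lemma \ref{signs}, with rows indexed by the block.
Then $A:=C^{-1}D^{-1/p}H$ is a contraction from $\ell_2^N$ to $\ell_p(\ci)$, and $\|Hu\|_2\le CD^{1/2}\|u\|_2$.
Let $F\subset\ell_2^N$ have codimension less than $n$. Extend an orthonormal basis of $F$ to an orthonormal basis $(u_k)$ of $\ell_2^N$.
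In the identity $\sum_k\|Hu_k\|_2^2=ND$ the added vectors contribute at most $nC^2D\le ND/2$.
So some unit vector $u\in F$ has $\|Hu\|_2^2\ge D/2$.

Define $\gamma\in(0,1)$ by $\frac12=\gamma+\frac{1-\gamma}p$. From $\|Hu\|_2\le\|Hu\|_1^{\gamma}\|Hu\|_p^{1-\gamma}$ and
$\|Hu\|_p\le CD^{1/p}$ we get $\|Hu\|_1\gtrsim D$. By Lemma \ref{norms}(c),
\[
\|TAu\|_{L_q}\gtrsim2^{-K(t-\frac1p)}\,M_K^{-\frac12}\,2^{-K}\,D^{1-\frac1p}\asymp\kappa_K ,
\]
and \eqref{minmax} gives the lower bound.

{\em Step 2.} Estimate from above. Recall that $q\ge2$. By \eqref{threshold}, $\theta:=\theta(q)>2s$.
Fix $a$ with $s/\theta<a<1/2$. Let $w:=v^a$ on the levels $\mu\le K$ and $w:=0$ elsewhere. Then $\|w\|_2^2\lesssim2^{-2aK}D_K$.
Apply Proposition \ref{key} with \eqref{B} and $\Gamma=\emptyset$. Since $n^{-1/2}\asymp D_K^{-1/p}$, each admitted $\xi$ satisfies
$\|\xi^\mu\|_2\lesssim2^{a(\mu-K)}D_K^{1/2-1/p}$ for $\mu\le K$. Also $\|\xi^\mu\|_p\le1$ for all $\mu$. H\"older's inequality yields
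\[
\|\xi^\mu\|_q\lesssim
\begin{cases}
2^{a\theta(\mu-K)}\,D_K^{1/q-1/p}&\text{if }\mu\le K,\\[2pt]
D_\mu^{1/q-1/p}&\text{if }\mu>K .
\end{cases}
\]
Note that $M_\mu^{1/2-1/q}\,2^{-\mu s}\,D_\mu^{1/q-1/p}=\kappa_\mu$. Hence, by Lemma \ref{norms}(b),
\[
\|T\xi\|_{L_q}\lesssim\sum_{\mu\ge0}M_\mu^{\frac12-\frac1q}\,2^{-\mu s}\,\|\xi^\mu\|_q
\lesssim\kappa_K\sum_{\mu\le K}2^{(a\theta-s)(\mu-K)}+\sum_{\mu>K}\kappa_\mu\lesssim\kappa_K ,
\]
because $a\theta>s$ and $t>0$.
\end{proof}


\section{Proof of the main theorem}\label{proof}

Theorem \ref{main} follows from Theorems \ref{small-p}--\ref{small-t} and the next lemma.

\begin{lemma}
Under \eqref{standing} we have $x_n(id)\asymp x_n(T)$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Let $X:=S^t_{p,p}B(\Omega)$. By (F1), $T$ maps $\ell_p(\ci)$ boundedly into $X$, and each $f\in X$ equals $T\xi$ for some $\xi$
with $\|\xi\|_p\lesssim\|f\|_X$. In particular, $x_n(T)\lesssim x_n(id)$.

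For the converse we factor $id$ through $T$. By (F3) and Fubini's theorem, $\ce:=E\otimes\dots\otimes E$ is a bounded extension
operator from $L_q(\Omega)$ to $L_q(\re^d)$. Put
\[
\cw f:=\big(v_i^{1/p-t-1}\langle\ce f,\Psi_i\rangle\big)_{i\in\ci},\qquad f\in L_q(\Omega).
\]
We claim that $\|\cw T\xi\|_p\lesssim\|\xi\|_p$. For $d=1$ this follows from (F1) and (F3).
For general $d$, the set $\ci$ is the $d$-fold product of the univariate index set, and the matrix of $\cw T$ is the $d$-th
tensor power of the univariate matrix. Applying the univariate estimate in one index after the other proves the claim for
finitely supported $\xi$. For arbitrary $\xi$, truncate at level $\mu$ and let $\mu\to\infty$. The images under $T$ converge in $L_q(\Omega)$,
so the images under $\cw T$ converge coordinatewise, and the estimate passes to the limit.

Consequently $\cw:X\to\ell_p(\ci)$ is bounded. Restricting the wavelet expansion of $\ce f$ in $L_q(\re^d)$ to $\Omega$ gives
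$f=T\cw f$. Thus $x_n(id)\lesssim x_n(T)$.
\end{proof}


\section{Appendix -- Matrices of signs}

The following lemma is due to Bennett, Goodman and Newman \cite{BGN}. We include the standard proof by exponential moments and a net.

\begin{lemma}\label{signs}
For $2<p<\infty$ there is $C=C(p)\ge1$ with the following property. If $D,N\in\N$ and $D\ge N^{p/2}$, then some $D\times N$ matrix $H$
with entries $\pm1$ satisfies
\[
\|Hu\|_p\le C\,D^{1/p}\,\|u\|_2\qquad\text{for all } u\in\C^N .
\]
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly. For a real unit vector $u$, the coordinates of $Hu$ are independent copies of a
random variable $Z$ with $|Z|\le N^{1/2}$ and, by Hoeffding's inequality, $\mathbb P(|Z|>\tau)\le2e^{-\tau^2/2}$.
Put $\delta:=N^{1-p/2}/4$, so that $\delta|Z|^p\le Z^2/4$. From $e^y\le1+ye^y$ we obtain
\[
\mathbb E\,e^{\delta|Z|^p}\le1+\delta\,\mathbb E\big(|Z|^pe^{Z^2/4}\big)\le e^{c\delta},\qquad c=c(p).
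\]
Let $\mathcal N$ be a $\frac12$-net of the unit sphere of $\re^N$ with at most $5^N$ points. Then
\[
\mathbb E\sum_{u\in\mathcal N}\exp\big(\delta\|Hu\|_p^p\big)\le5^Ne^{c\delta D}.
\]
So for some $H$ and all $u\in\mathcal N$ we have $\|Hu\|_p^p\le cD+4N^{p/2}\ln5\le(c+4\ln5)D$.
Passing from the net to the real sphere costs a factor $2$, and splitting $u$ into real and imaginary parts costs another.
\end{proof}


\end{document}
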